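\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{theorem}{Theorem}
\renewcommand*{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\hat{\Gamma}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\title{Hyperfiniteness of boundary actions of automorphism groups\\ of relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the full automorphism group of a one-ended hyperbolic group induces a hyperfinite equivalence relation on the Gromov boundary. More generally, if $G$ is hyperbolic and one-ended relative to a collection $\cP$ of equationally Noetherian subgroups, then the action of $\Aut(G,\cP)$ on the Bowditch boundary is hyperfinite. This includes Nielsen's action of the mapping class group on the circle. The action of $G$ itself is hyperfinite for arbitrary $\cP$ by a theorem of Karpinski, but we show that for the automorphism group a hypothesis on $\cP$ is necessary.
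\end{abstract}

\section{Introduction}

This paper is about the classification of the points at infinity of a group up to automorphisms of the group. A countable Borel equivalence relation is \emph{hyperfinite} if it is the union of an increasing sequence of Borel equivalence relations with finite classes. We call an action hyperfinite if its orbit equivalence relation is.

The action of a free group on its boundary is hyperfinite by work of Dougherty, Jackson and Kechris \cite{DJK94}. The same was proved for cubulated hyperbolic groups by Huang, Sabok and Shinko \cite{HSS20} and for all hyperbolic groups by Marquis and Sabok \cite{MS20}; see also \cite{NV25}. Karpinski \cite{Kar22} extended this to the action of any relatively hyperbolic group on its Bowditch boundary, and Oyakawa \cite{Oya24} found a hyperfinite boundary action for every countable acylindrically hyperbolic group. In a second line of work, Przytycki and Sabok \cite{PS21} proved that mapping class groups act hyperfinitely on the boundaries of the arc and curve graphs.

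The Bowditch boundary depends only on the pair $(G,\cP)$. Hence the action of $G$ extends to the group $\Aut(G,\cP)$ of automorphisms that permute the conjugacy classes of the members of $\cP$. This group can be much larger than $G$, and its action is of a different nature. For a surface group, it is not a convergence action, and uncountably many points have non-amenable stabilizer. Nevertheless, we prove the following.

\begin{theorem}\label{A}
Let $G$ be a finitely generated group hyperbolic relative to a finite collection $\cP$ of equationally Noetherian subgroups. If $G$ is one-ended relative to $\cP$, then the action of $\Aut(G,\cP)$ on the Bowditch boundary $\partial(G,\cP)$ is hyperfinite.
\end{theorem}

All linear groups are equationally Noetherian, so the members of $\cP$ may for instance be virtually nilpotent or polycyclic.

\begin{corollary}\label{B}
If $G$ is a one-ended hyperbolic group, then the action of $\Aut(G)$ on $\partial G$ is hyperfinite. In particular, the mapping class group of a closed orientable hyperbolic surface with one marked point acts hyperfinitely on the circle at infinity.
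\end{corollary}

The theorem of \cite{Kar22} needs no assumption on $\cP$. For automorphism groups the situation is different.

\begin{theorem}\label{C}
There is a finitely generated group $G$, hyperbolic and one-ended relative to a subgroup $P$, such that the action of $\Aut(G,\{P\})$ on $\partial(G,\{P\})$ is not hyperfinite.
\end{theorem}

The arguments of \cite{HSS20,MS20,Kar22} attach to a boundary point a bundle of geodesic rays, which changes by a finite set when the basepoint moves. An automorphism changes the metric, so it does not respect these bundles. We attach to a boundary point a sequence that converges to it and whose tail depends neither on a basepoint nor on a metric, much like the sequence of convergents of a real number.

The main construction is for surface groups (Section \ref{3}). There the sequence records either the first self-crossings of a geodesic ray or, if the ray is simple, its closest returns. In Section \ref{4} we pass to general groups through the canonical JSJ tree of Guirardel and Levitt \cite{GL15}. Rigid vertices are handled by \cite{Kar22}. The ends of the tree are handled by a stabilizer criterion due to Kunnawalkam Elayavalli, Oyakawa, Shinko and Spaas \cite{KEOSS24}, and this is where the Noetherian hypothesis enters.

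For the filling points on the circle of a closed surface, hyperfiniteness can also be deduced by combining \cite{PS21} with the universal Cannon--Thurston map of Leininger, Mj and Schleimer \cite{LMS11}. Our argument uses neither result and covers all points. It yields in turn the theorem of \cite{PS21} on the curve graph (Remark \ref{PS}).

We do not settle the case of groups with infinitely many ends. Theorem \ref{A} applies to $\Aut(F_2)$, with $\cP$ consisting of the subgroup generated by the commutator of a basis, but our proof does not apply to $\Aut(F_n)$ for $n\geq 3$.

\section{Preliminaries}\label{2}

\subsection{Relatively hyperbolic groups}

Let $G$ be finitely generated and hyperbolic relative to a finite collection $\cP$ of infinite subgroups. It is \textbf{one-ended relative to} $\cP$ if it has no nontrivial splitting over a finite subgroup in which the members of $\cP$ are elliptic.

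We write $\G$ for the coned-off Cayley graph. The action of $G$ on $\G$ has finitely many orbits of edges and is acylindrical \cite[Proposition 5.2]{Osi16}. The boundary $\partial\G$ is a subset of $\partial(G,\cP)$ with countable complement \cite{Bow12}. Each $a\in\Aut(G,\cP)$ induces a quasi-isometry of $\G$, and $g_n\to\xi$ implies $a(g_n)\to a\xi$.

A subgroup is \textbf{elementary} if it is parabolic or virtually cyclic. An infinite elementary subgroup lies in a unique maximal elementary subgroup, which also contains its normalizer.

\begin{thm}[{\cite[Corollary B]{Kar22}}]\label{kar}
The action of $G$ on $\partial(G,\cP)$ is hyperfinite.
\end{thm}

The next statement collects what we need about the canonical JSJ tree. Subscripts denote stabilizers.

\begin{thm}[{\cite[Sections 3 and 4]{GL15}}]\label{jsj}
Suppose that $G$ is non-elementary and one-ended relative to $\cP$, and put $A=\Aut(G,\cP)$. There is a cocompact $G$-tree $T$ in which the members of $\cP$ are elliptic, together with an action of $A$ on $T$ satisfying $a(gx)=a(g)a(x)$, such that the following hold.
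\begin{enumerate}
\item The tree is bipartite, with $A$-invariant and $G$-invariant parts $V_0$ and $V_1$. Edge stabilizers in $G$ are infinite. The groups $G_y$, $y\in V_1$, are pairwise distinct maximal elementary subgroups.
\item For $v\in V_0$, the group $G_v$ is relatively quasiconvex, and $v$ is of one of two kinds.
\begin{itemize}
\item \emph{Rigid:} the image of $A_v$ in $\Out(G_v)$ is finite.
\item \emph{Quadratically hanging:} $G_v$ maps with finite kernel onto the fundamental group of a compact hyperbolic $2$-orbifold. The incident edge groups and the infinite parabolic subgroups of $G_v$ lie in boundary subgroups, and $A_v$ permutes the boundary subgroups.
\end{itemize}
\end{enumerate}
\end{thm}

A group is \textbf{equationally Noetherian} if every system of equations in finitely many variables over it is equivalent to a finite subsystem. This holds for linear groups \cite{BMR99}. By a theorem of Groves and Hull \cite{GH19}, it holds for groups hyperbolic relative to equationally Noetherian subgroups, including hyperbolic groups.

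Give $\Aut(G)$ the \textbf{Zariski topology}, whose closed sets are generated by the sets $\{a: a(g)=h\}$ for $g,h\in G$. Each of these is defined by an equation in the images of the generators. So if $G$ is finitely generated and equationally Noetherian, then every decreasing sequence of closed subsets of $\Aut(G)$ is eventually constant \cite{BMR99}.

\subsection{Hyperfinite equivalence relations}

We use the following facts about countable Borel equivalence relations; see \cite[Proposition 1.3]{JKL02}.
\begin{enumerate}
\item[(H1)] A relation with a countable-to-one Borel homomorphism to a hyperfinite relation is hyperfinite.
\item[(H2)] If $F\subseteq E$ is hyperfinite and each $E$-class contains finitely many $F$-classes, then $E$ is hyperfinite.
\item[(H3)] If the space is a countable union of Borel sets on each of which $E$ is hyperfinite, then $E$ is hyperfinite.
\end{enumerate}
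Let $\sigma$ denote the shift. Two sequences $y,y'$ \textbf{have the same tail} if $\sigma^ky=\sigma^ly'$ for some $k,l$.

\begin{defn}
Let a group $A$ act on a set $Y$. A sequence $(y_i)\in Y^\N$ is \textbf{settled} if, for every $j$, the pointwise stabilizer of $\{y_i:i\geq j\}$ equals the pointwise stabilizer of a finite subset of this set.
\end{defn}

The following is a form of the criterion for actions on trees in \cite[Theorem A]{KEOSS24}.

\begin{lem}\label{crit}
Let a countable group $A$ act on a countable set $Y$, and act in a Borel way on a standard Borel space $Z$. Let $s:Z\to Y^\N$ be a countable-to-one Borel map with settled values. If $s(az)$ and $a\,s(z)$ have the same tail for all $a\in A$ and $z\in Z$, then the action on $Z$ is hyperfinite.
\end{lem}

\begin{proof}
Identify $Y$ with a subset of $\N$, and let $W$ be the Borel set of settled sequences. For $y\in W$, the elements $a\in A$ that minimize $(ay_0,\dots,ay_k)$ lexicographically form a coset of the stabilizer of $(y_0,\dots,y_k)$. These cosets decrease with $k$ and are eventually constant. So $Ay$ has a lexicographically least element $\theta(y)$, and $\theta$ is Borel.

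The map $f=\theta\circ\sigma:W\to W$ is countable-to-one, and $f^k=\theta\circ\sigma^k$ for $k\geq1$. The relation $\exists k,l\ f^k(y)=f^l(y')$ is hyperfinite by \cite[Corollary 8.2]{DJK94}. Since $s$ is a homomorphism to it, (H1) applies.
\end{proof}

\section{Geodesic Rays in Surface Groups}\label{3}

Let $\Sigma$ be a compact oriented hyperbolic surface with possibly empty geodesic boundary. View $\pi=\pi_1(\Sigma)$ as a Fuchsian group, with limit set $\Lambda=\partial\pi\subseteq\partial\mathbb H^2$. Fix a point $o$ in the convex hull of $\Lambda$. We write $g_n\to\xi$ for $g_no\to\xi$, and $g^+,g^-$ for the attracting and repelling points of $g\neq1$. These fixed points are called \textbf{rational}, and $\Lambda_0$ denotes the set of all other points of $\Lambda$.

Let $M\leq\Aut(\pi)$ be the group of automorphisms that preserve the cyclic order on $\Lambda$. Our goal in this section is the following.

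\begin{thm}\label{surf}
There is a Borel map $s:\Lambda_0\to\pi^\N$ such that $s(\xi)$ converges to $\xi$, and such that $s(a\xi)$ and $a(s(\xi))$ have the same tail for every $a\in M$. Consequently, the action of $M$ on $\Lambda$ is hyperfinite.
\end{thm}

A geodesic with endpoints in $\Lambda$ is \textbf{simple} if it crosses none of its $\pi$-translates. The simple geodesics form a closed set. It is $M$-invariant, because crossing is determined by the cyclic order. We use two standard consequences of the structure theory of geodesic laminations \cite[Section I.4.2]{CEG87}.
\begin{enumerate}
\item[(L1)] A geodesic ray in $\Sigma$ that is disjoint from a lamination, and accumulates only on its leaves, is asymptotic to a leaf.
\item[(L2)] Each end of a simple geodesic accumulates on a minimal lamination, and is asymptotic to at least one and at most finitely many of its half-leaves. Every half-leaf of a minimal lamination is dense in it.
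\end{enumerate}

Given $\xi\in\Lambda_0$, we work in the upper half-plane with $\xi=\infty$. Then $\Lambda\setminus\{\xi\}$ is a subset of $\R$. It is unbounded in both directions, since the endpoints of the gaps of $\Lambda$ are rational. Each $a\in M$ restricts to an order isomorphism $\Lambda\setminus\{\xi\}\to\Lambda\setminus\{a\xi\}$. The endpoints of simple geodesics form a $\sigma$-compact $M$-invariant set, so we may define $s$ separately on this set and on its complement.

\subsection{First self-crossings}

Suppose that no simple geodesic ends at $\xi\in\Lambda_0$. By an \textbf{interval} we mean a compact interval of $\R$ with distinct endpoints in $\Lambda$. It is \textbf{simple} if its endpoints are rational and are joined by a simple geodesic.

For $g\in\pi\setminus\{1\}$, let $I_g$ be the interval with endpoints $g^-$ and $g^{-1}\xi$. Geometrically, if $x$ is interior to $I_g$, then the geodesic $(x,\xi)$ crosses its translate by $g$. If $\ell(g)$ is the translation length, then $g$ multiplies $(z-g^-)/(z-g^+)$ by $e^{\ell(g)}$. This gives
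\begin{equation}\label{eq}
g^--g^+=(e^{\ell(g)}-1)\,(g^{-1}\xi-g^-).
\end{equation}

\begin{lem}\label{intervals}
Let $K$ be an interval.
\begin{enumerate}
\item The simple geodesics with one endpoint in $K$ have their other endpoints in a bounded set.
\item $K$ is contained in a simple interval.
\item $K$ is contained in $I_g$ for some $g$.
\end{enumerate}
\end{lem}

\begin{proof}
If (1) failed, a sequence of simple geodesics would converge to a geodesic ending at $\xi$, and the limit would be simple.

For the other parts, fix $x\in K\cap\Lambda$ and let $\gamma$ be a vertical ray going up along $(x,\xi)$.

To prove (2), cut $\Sigma$ into ideal triangles by a lamination with finitely many leaves, each of which is closed or spirals onto closed leaves. The lifts of the leaves are simple and have rational endpoints. The ray $\gamma$ does not end at a vertex of a triangle, so it crosses such lifts at arbitrarily large heights. Thus $x$ lies in simple intervals of unbounded length. By (1), the long ones have no endpoint in $K$, so they contain $K$.

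To prove (3), let $\omega$ be the set of lifts of the geodesics on which the projection of $\gamma$ to $\Sigma$ accumulates. It is closed and $\pi$-invariant. Each member of $\omega$ has the form
\[
(p,q)=\lim_n g_n^{-1}(x,\xi),\qquad g_n\to\xi .
\]
Here $g_n^{-1}\xi\to q$, and $g_n^{-1}\to p$ uniformly on compact subsets of $\R$. If $p,q\in\R$, then also $g_n^-\to p$, so the endpoints of $I_{g_n}$ converge to $p$ and $q$. It therefore suffices to find a member of $\omega$ that separates $K$ from $\xi$, meaning that it spans an interval with $K$ in its interior.

Suppose there is none. If $l\in\omega$ crossed $(p,q)\in\omega$, then $l$ would separate $g_n^{-1}K$ from $g_n^{-1}\xi$ for large $n$, and $g_nl\in\omega$ would separate $K$ from $\xi$. Hence $\omega$ projects to a lamination. In particular its members are simple. By (1), those that cross $\gamma$ high enough separate $K$ from $\xi$, so a subray of $\gamma$ crosses none of them. Nor does $\gamma$ lie in one of them. By (L1), some member of $\omega$ ends at $\xi$, a contradiction.
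\end{proof}

Call $g$ \textbf{left} if $g^+<g^-$, and \textbf{right} otherwise. Any two intervals lie in a third. So by Lemma \ref{intervals}(3), either every interval lies in $I_g$ for some left $g$, or every interval lies in $I_g$ for some right $g$. Both conditions on $\xi$ are Borel and $M$-invariant. We treat the first. When it fails, we use the mirror image of the construction.

\begin{lem}\label{finite}
For each interval $K$ and each $C\in\R$, only finitely many left elements $g$ satisfy $K\subseteq I_g$ and $g^+\geq C$.
\end{lem}

\begin{proof}
By \eqref{eq}, we have $C\leq g^+<g^-\leq\min K$ and $g^--g^+\geq(e^{\ell(g)}-1)|K|$. So $\ell(g)$ is bounded above. Translation lengths in $\pi$ are bounded away from zero, so $g^--g^+$ is bounded below, and the axes of these elements meet a fixed compact set. The lemma follows since $\pi$ is discrete.
\end{proof}

\begin{defn}
For intervals $J$ and $K$, put
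\[
p(J)=\max\{g^+: g\text{ is left and }J\subseteq I_g\},\qquad
\Omega(\xi,K)=\{p(J): J\supseteq K\text{ is a simple interval}\}.
\]
\end{defn}

The maximum exists by Lemma \ref{finite}. We have $p(J)<\min J$, and $J\subseteq J'$ implies $p(J)\geq p(J')$. By Lemmas \ref{intervals}(2) and \ref{finite}, the set $\Omega(\xi,K)$ is unbounded below and has finitely many points in each $[C,\infty)$. Restricting to simple intervals gives the finite symmetric difference property.

\begin{prop}\label{fsd}
For any two intervals $K$ and $K'$, the set $\Omega(\xi,K)\triangle\Omega(\xi,K')$ is finite.
\end{prop}

\begin{proof}
We may assume that $K\subseteq K'$, so that $\Omega(\xi,K')\subseteq\Omega(\xi,K)$. A simple interval $J$ that contains $K$ but not $K'$ has an endpoint in $K'$. By Lemma \ref{intervals}(1), all such $J$ lie in a single interval $K''$. Hence $p(J)\geq p(K'')$, which leaves finitely many possible values.
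\end{proof}

Let $K$ be the interval spanned by two rational points fixed in advance. List $\Omega(\xi,K)$ in decreasing order, and let $s(\xi)$ be the sequence of elements of $\pi$ that are not proper powers and have these attracting points. It converges to $\xi$. All quantifiers in its definition range over countable sets, so $s$ is Borel. The definition of $\Omega$ uses only the action of $\pi$ on $\Lambda$ and the order. Therefore $a\Omega(\xi,K)=\Omega(a\xi,K')$ for $a\in M$, where $K'$ is spanned by the images of the endpoints of $K$. By Proposition \ref{fsd}, $s(a\xi)$ and $a(s(\xi))$ have the same tail.

\subsection{Closest returns}

Now suppose that a simple geodesic ends at $\xi\in\Lambda_0$. Call such a geodesic $L$ \textbf{recurrent} if $h_n^{-1}L\to L$ for some sequence $h_n\to\xi$. By (L2), the recurrent ones are exactly the lifts ending at $\xi$ of leaves of one minimal lamination. They form a nonempty finite set, and we let $L$ be the leftmost.

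Since $\xi$ is not rational, the stabilizer of $L$ is trivial, and its translates are pairwise disjoint. Thus there is a sequence $h_n\to\xi$ such that $h_n^{-1}L\to L$ from one side. We choose the left side if possible, and the right side otherwise. The choices of $L$ and of the side are $M$-equivariant. They are Borel by the Lusin--Novikov theorem.

For $g$ such that $g^{-1}L$ lies on the chosen side, put
\[
D(g)=\{h\in\pi: h^{-1}L\text{ separates }L\text{ from }g^{-1}L\}.
\]
This set is linearly ordered by separation, and $D(h)$ is the set of predecessors of $h\in D(g)$. Parametrize $L$ by arc length towards $\xi$, and let $t(h)$ be the parameter of the point of $L$ nearest to $ho$.

\begin{lem}\label{returns}
Let $C\geq1$. If $g^{-1}L$ lies on the chosen side and is close enough to $L$, then:
\begin{enumerate}
\item $D(g)$ contains a sequence $h_n\to\xi$ with $h_n^{-1}L\to L$;
\item $D(g)o$ lies in a neighbourhood of $L$ whose radius does not depend on $C$;
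\item $|t(h)-t(h')|\geq C$ for all distinct $h,h'\in D(g)\cup\{1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Two translates of $L$ that are close to $L$ and on the same side span overlapping intervals of the circle. They do not cross, so they are nested. This gives (1).

As $g^{-1}L\to L$, the geodesics $h^{-1}L$ with $h\in D(g)$ converge uniformly to $L$. Since $d(ho,L)=d(o,h^{-1}L)$, we get (2).

If (3) failed, there would be $h_n\neq h_n'$ with $d(h_no,h'_no)$ bounded and with $h_n^{-1}L\to L$ and $(h_n')^{-1}L\to L$. Along a subsequence, $(h_n')^{-1}h_n$ equals a fixed element $k\neq1$. Passing to the limit gives $kL=L$, which is impossible.
\end{proof}

Let $g_0$ be the first element, in a fixed enumeration of $\pi$, such that $g_0^{-1}L$ lies on the chosen side, $D(g_0)o$ lies in a bounded neighbourhood of $L$, and (1) and (3) hold with $C=1$. Every element of $D(g_0)$ has the same properties. Let $g_{i+1}$ be the element of $D(g_i)$ on which $t$ takes its least positive value, and put $s(\xi)=(g_i)_{i\geq1}$. This defines a Borel map. We have $t(g_{i+1})\geq t(g_i)+1$ for $i\geq1$, so $g_i\to\xi$.

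\begin{prop}\label{records}
For $a\in M$, the sequences $s(a\xi)$ and $a(s(\xi))$ have the same tail.
\end{prop}

\begin{proof}
The sequence $s(\xi)$ lists, in order of increasing $t$, those $h\in D(g_0)$ such that $t(h)>0$ and no $h'\in D(h)$ satisfies $0<t(h')<t(h)$. If $g\in D(g_0)$, then all but finitely many of these elements lie in $D(g)$, because $t$ takes a positive value on $D(g)$. Hence starting the construction from $g$ gives the same tail.

It follows that, for any $g$ with $g^{-1}L$ close enough to $L$ on the chosen side, the tail is determined by two things: the separation order on $D(g)$, and the order of the values of $t$ on $D(g)\cup\{1\}$.

The automorphism $a$ carries $D(g)$ with its separation order to the corresponding set for $a(g)$ and $a\xi$. It is also a quasi-isometry of $\pi$. By the Morse lemma, it preserves the order along $L$ of any two points that lie in a fixed neighbourhood of $L$ and are far enough apart. By Lemma \ref{returns}, we may choose $g$ so that this applies to all pairs of distinct points of $D(g)\cup\{1\}$.
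\end{proof}

\begin{proof}[Proof of Theorem \ref{surf}]
We have constructed $s$. It is injective because $s(\xi)$ converges to $\xi$. The group $\pi$ is linear, and pointwise stabilizers of subsets of $\pi$ are Zariski closed in $M$. So every sequence in $\pi$ is settled. By Lemma \ref{crit}, the action on $\Lambda_0$ is hyperfinite. Since $\Lambda\setminus\Lambda_0$ is countable, we conclude by (H3).
\end{proof}

\begin{rem}\label{PS}
Let $Z\subseteq\Lambda$ be the set of endpoints of lifts of boundary leaves of ending laminations on $\Sigma$. It maps equivariantly onto the space of ending laminations, with finitely many $\pi$-orbits in each fibre. By Theorem \ref{surf} and (H2), the pullback to $Z$ of the orbit relation of the mapping class group is hyperfinite. Taking a Borel section, we see that the mapping class group acts hyperfinitely on the space of ending laminations, that is, on the boundary of the curve graph. This is \cite[Corollary 1.2]{PS21}.
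\end{rem}

\section{Hyperfiniteness of the boundary action}\label{4}

Let $(G,\cP)$ be as in Theorem \ref{A}. We may assume that $G$ is non-elementary, since otherwise the boundary is finite. Let $A=\Aut(G,\cP)$, a countable group, and let $T$ be the tree of Theorem \ref{jsj}. Let $\Xi$ be the set of points of $\partial\G$ that are not fixed by a loxodromic element of $G$. It is $A$-invariant and has countable complement in $\partial(G,\cP)$.

We first show that a point of $\Xi$ orients $T$. Fix a vertex $v_0$ of $T$. Since the members of $\cP$ are elliptic, the map $g\mapsto gv_0$ extends to a $G$-equivariant Lipschitz map $\phi:\G\to T$ that sends vertices to vertices and edges to geodesics. For a vertex or edge $c$ of $T$, let $N_c$ be the union of the edges of $\G$ whose image contains $c$. It consists of finitely many $G_c$-orbits of edges. If $e$ is an edge, then $G_e$ is elementary. So $N_e$ is either bounded or at finite Hausdorff distance from the quasi-axis of a loxodromic element. In both cases it accumulates at no point of $\Xi$.

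\begin{clm}\label{orient}
For $\xi\in\Xi$ and an edge $e$ of $T$, there is a side of $e$ that eventually contains $\phi(x_n)$ whenever $x_n\to\xi$. The orientation of $T$ towards these sides depends on $\xi$ in a Borel and $A$-equivariant way, and each vertex has at most one outgoing edge.
\end{clm}

\begin{proof}
A geodesic of $\G$ between two points near $\xi$ stays near $\xi$, so it misses $N_e$. Thus a neighbourhood of $\xi$ in $\G$ is mapped to one side of $e$. This side is a locally constant function of $\xi$.

It does not depend on $v_0$. Indeed, for another vertex $v_1$, the elements $g$ with $e\subseteq[gv_0,gv_1]$ lie in finitely many cosets $G_eh$, so they do not accumulate at $\xi$. Equivariance now follows from the identity $a(g_n)v_0=a(g_na^{-1}v_0)$, applied to a sequence $g_n\to\xi$.

Finally, the half-trees beyond two different edges at a vertex are disjoint, which gives the last assertion.
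\end{proof}

Therefore either all edges point towards a single vertex $v$, or they all point towards a single end of $T$. This partitions $\Xi$ into Borel sets $\Xi_v$, indexed by the vertices, and an $A$-invariant Borel set $\Xi_\infty$. Let $E$ be the orbit equivalence relation of $A$.

\begin{lem}\label{vertex}
For each vertex $v$, the restriction of $E$ to $\Xi_v$ is hyperfinite.
\end{lem}

\begin{proof}
By equivariance, this restriction is the orbit relation of $A_v$. For $\xi\in\Xi_v$, the image under $\phi$ of a ray to $\xi$ visits $v$ at arbitrarily late times, since otherwise it would eventually stay beyond one edge at $v$. So the ray meets $N_v$ at arbitrarily late times, and $\xi$ lies in the limit set $\Lambda(G_v)$. In particular, $\Xi_v$ is empty for $v\in V_1$.

Suppose that $v$ is rigid. Then a finite index subgroup of $A_v$ acts on $G_v$ by inner automorphisms. Each element of this subgroup acts on $\Lambda(G_v)$ as some element of $G_v$ does. We conclude by Theorem \ref{kar}, (H1) and (H2).

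Suppose that $v$ is quadratically hanging. Since $G_v$ is relatively quasiconvex, $\Lambda(G_v)$ is its Bowditch boundary for the induced peripheral structure \cite{Hru10}. That structure consists of boundary subgroups. So $\Lambda(G_v)$ is obtained from the Gromov boundary $\partial G_v$ by identifying the two endpoints of each boundary subgroup that is parabolic in $G$. The quotient map is $A_v$-equivariant, and it is injective off a countable set.

Choose a characteristic finite index subgroup $\pi\leq G_v$ that is the fundamental group of a compact orientable surface covering the orbifold. Then $\partial\pi=\partial G_v$, and $A_v$ acts on $\pi$ permuting its boundary subgroups. By the Dehn--Nielsen--Baer theorem, these automorphisms are induced by homeomorphisms of the surface. Hence a subgroup of $A_v$ of index at most two preserves the cyclic order on $\partial\pi$. We conclude by Theorem \ref{surf}, (H1) and (H2).
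\end{proof}

For $\xi\in\Xi_\infty$, following outgoing edges from $v_0$ gives a geodesic ray in $T$. Let $s(\xi)\in V_1^\N$ list its vertices that lie in $V_1$. By Claim \ref{orient}, the map $s$ is Borel, and $s(a\xi)$ and $a\,s(\xi)$ have the same tail. It remains to check the other two hypotheses of Lemma \ref{crit}.

\begin{clm}\label{inj}
The map $s$ is injective on $\Xi_\infty$.
\end{clm}

\begin{proof}
Suppose that $\xi\neq\xi'$ give the same ray, with edges $e_0,e_1,\dots$. Let $\gamma$ be a bi-infinite quasi-geodesic edge path in $\G$ from $\xi'$ to $\xi$. For large $i$, the edge $e_i$ separates $\phi(\gamma(0))$ from both ends of $\phi\circ\gamma$. So $\gamma$ meets $N_{e_i}$ at some times $r_i<0<t_i$. Since $\phi$ is Lipschitz, $r_i\to-\infty$ and $t_i\to\infty$.

There are finitely many $G$-orbits of edges in $T$. Hence $N_{e_i}$ is unbounded for large $i$, and $G_{e_i}$ has a normal infinite cyclic subgroup generated by a loxodromic element $h_i$. For the same reason, we can choose the $h_i$ and a constant $C$ so that $N_{e_i}$ is $C$-quasiconvex and $h_i$ moves each of its points by at most $C$. Then $h_i$ moves each point of $\gamma([r_i,t_i])$ by an amount bounded independently of $i$.

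By acylindricity, the $h_i$ take only finitely many values. One of them therefore moves all of $\gamma$ by a bounded amount, and so it fixes $\xi$. This contradicts $\xi\in\Xi$.
\end{proof}

\begin{clm}\label{settled}
The sequence $s(\xi)$ is settled for every $\xi\in\Xi_\infty$.
\end{clm}

\begin{proof}
The group $G$ is equationally Noetherian by \cite{GH19}. It therefore suffices to show that $B=A_y\cap A_{y'}$ is Zariski closed in $A$ whenever $y,y'\in V_1$ are at distance two. Let $v$ be the vertex between them, and let $e,e'$ be the edges joining $v$ to $y,y'$.

We claim that there are $B$-invariant infinite subgroups $H\leq G_e$ and $H'\leq G_{e'}$ such that the elements of $B$ have only finitely many restrictions to $H\cup H'$. If $v$ is quadratically hanging, then $G_e$ and $G_{e'}$ are virtually cyclic, and we take characteristic infinite cyclic subgroups. If $v$ is rigid, we take $H=G_e$ and $H'=G_{e'}$. A finite index subgroup of $B$ then acts on $G_v$ by conjugation by elements that normalize both $H$ and $H'$. These elements lie in $G_y\cap G_{y'}$, which is finite because $G_y$ and $G_{y'}$ are distinct maximal elementary subgroups. This proves the claim.

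Conversely, suppose that $a\in A$ agrees on $H\cup H'$ with an element of $B$. Then $a$ preserves $H$ and $H'$, hence also the maximal elementary subgroups $G_y$ and $G_{y'}$ containing them. By Theorem \ref{jsj}(1), $a$ fixes $y$ and $y'$. So $B$ is the set of elements of $A$ whose restriction to $H\cup H'$ belongs to a given finite list. This set is Zariski closed.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{A}]
By Claims \ref{inj} and \ref{settled} and Lemma \ref{crit}, $E$ is hyperfinite on $\Xi_\infty$. By Lemma \ref{vertex}, it is hyperfinite on each of the countably many sets $\Xi_v$. The rest of $\partial(G,\cP)$ is countable, so $E$ is hyperfinite by (H3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
Apply Theorem \ref{A} with $\cP=\emptyset$. The mapping class group of a closed orientable hyperbolic surface with one marked point is a subgroup of the automorphism group of the surface group, and it acts on the circle by restriction.
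\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $F$ be a free group of rank two. Choose finite index normal subgroups $N_0\geq N_1\geq\cdots$ with trivial intersection, and let $U=\varprojlim F/N_i$. The translation action of $F$ on $U$ is free and preserves the Haar probability measure. Since $F$ is not amenable, this action is not hyperfinite \cite[Proposition 1.7]{JKL02}. We embed it in a boundary action.

Let $Q$ be a finitely generated group containing the countable group $\big(\bigoplus_i\mathbb Z[F/N_i]\big)\rtimes F$. For $u\in F/N_i$, write $q_u\in Q$ for the corresponding basis element, so that $fq_uf^{-1}=q_{fu}$ for $f\in F$. Let $R$ be the free group on $x,y$, and put
\[
c=[x,y],\qquad P=\langle c\rangle\times Q,\qquad G=R*_{\langle c\rangle}P.
\]
Since $R$ is hyperbolic relative to $\langle c\rangle$, the group $G$ is hyperbolic relative to $P$ by Dahmani's combination theorem \cite{Dah03}.

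To see that $G$ is one-ended relative to $P$, let it act on a tree with finite edge stabilizers so that $P$ fixes a vertex. This is the only vertex fixed by $c$. The group $R$ also fixes a vertex, because $c$ lies in no proper free factor of $R$. The two vertices coincide, so $G$ fixes a vertex.

For $f\in F$, let $a_f\in\Aut(G,\{P\})$ be the identity on $R$ and conjugation by $f$ on $P$. This is well defined since $f$ commutes with $c$. For $u=(u_i)\in U$, consider the elements
\[
xq_{u_0}xq_{u_1}\cdots xq_{u_n},\qquad n\in\N .
\]
Consecutive ones are at bounded distance in $\G$. They are given by reduced words in the amalgam, so they move at constant speed along a geodesic ray in the Bass--Serre tree. The orbit map from $\G$ to this tree is Lipschitz. Hence they form a quasi-geodesic ray in $\G$, with constants independent of $u$, which converges to a point $\xi_u$.

Different elements of $U$ give different ends of the tree, and thus different points $\xi_u$. The map $u\mapsto\xi_u$ is therefore a continuous injection, and $a_f\xi_u=\xi_{fu}$. By (H1), the action of $\Aut(G,\{P\})$ on $\partial(G,\{P\})$ is not hyperfinite.
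\end{proof}

\begin{thebibliography}{99}

\bibitem{BMR99} G. Baumslag, A. Myasnikov and V. Remeslennikov. Algebraic geometry over groups I. Algebraic sets and ideal theory. \emph{J. Algebra} 219 (1999), 16--79.

\bibitem{Bow12} B. Bowditch. Relatively hyperbolic groups. \emph{Internat. J. Algebra Comput.} 22 (2012), 1250016.

\bibitem{CEG87} R. Canary, D. Epstein and P. Green. Notes on notes of Thurston. In \emph{Analytical and geometric aspects of hyperbolic space}, London Math. Soc. Lecture Note Ser. 111, 1987.

\bibitem{Dah03} F. Dahmani. Combination of convergence groups. \emph{Geom. Topol.} 7 (2003), 933--963.

\bibitem{DJK94} R. Dougherty, S. Jackson and A. Kechris. The structure of hyperfinite Borel equivalence relations. \emph{Trans. Amer. Math. Soc.} 341 (1994), 193--225.

\bibitem{GH19} D. Groves and M. Hull. Homomorphisms to acylindrically hyperbolic groups I: Equationally noetherian groups and families. \emph{Trans. Amer. Math. Soc.} 372 (2019), 7141--7190.

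\bibitem{GL15} V. Guirardel and G. Levitt. Splittings and automorphisms of relatively hyperbolic groups. \emph{Groups Geom. Dyn.} 9 (2015), 599--663.

\bibitem{Hru10} G. C. Hruska. Relative hyperbolicity and relative quasiconvexity for countable groups. \emph{Algebr. Geom. Topol.} 10 (2010), 1807--1856.

\bibitem{HSS20} J. Huang, M. Sabok and F. Shinko. Hyperfiniteness of boundary actions of cubulated hyperbolic groups. \emph{Ergodic Theory Dynam. Systems} 40 (2020), 2453--2466.

\bibitem{JKL02} S. Jackson, A. Kechris and A. Louveau. Countable Borel equivalence relations. \emph{J. Math. Log.} 2 (2002), 1--80.

\bibitem{Kar22} C. Karpinski. Hyperfiniteness of boundary actions of relatively hyperbolic groups. arXiv:2212.00236.

\bibitem{KEOSS24} S. Kunnawalkam Elayavalli, K. Oyakawa, F. Shinko and P. Spaas. Hyperfiniteness for group actions on trees. \emph{Proc. Amer. Math. Soc.} 152 (2024), 3657--3664.

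\bibitem{LMS11} C. Leininger, M. Mj and S. Schleimer. The universal Cannon--Thurston map and the boundary of the curve complex. \emph{Comment. Math. Helv.} 86 (2011), 769--816.

\bibitem{MS20} T. Marquis and M. Sabok. Hyperfiniteness of boundary actions of hyperbolic groups. \emph{Math. Ann.} 377 (2020), 1129--1153.

\bibitem{NV25} P. Naryshkin and A. Vaccaro. Hyperfiniteness and Borel asymptotic dimension of boundary actions of hyperbolic groups. \emph{Math. Ann.} 392 (2025), 197--208.

\bibitem{Osi16} D. Osin. Acylindrically hyperbolic groups. \emph{Trans. Amer. Math. Soc.} 368 (2016), 851--888.

\bibitem{Oya24} K. Oyakawa. Hyperfiniteness of boundary actions of acylindrically hyperbolic groups. \emph{Forum Math. Sigma} 12 (2024), e32.

\bibitem{PS21} P. Przytycki and M. Sabok. Unicorn paths and hyperfiniteness for the mapping class group. \emph{Forum Math. Sigma} 9 (2021), e36.

\end{thebibliography}

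\end{document}
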